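\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\n}{\mathfrak n}
\newcommand{\m}{\mathfrak m}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\cU}{\mathcal U}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}

\title{On the classification of non-commutative local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

A skew-field $K$ is called an {\it $n$-dimensional local skew-field} if there is
a chain
$$K=K_n,\ K_{n-1},\ \dots,\ K_0=D$$
in which every $K_i$ with $i>0$ is complete for a discrete valuation and has
residue skew-field $K_{i-1}$. If $K$ is commutative and $K_0=k$ has
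characteristic zero, then $K=k((t_1))\dots((t_n))$. Without commutativity there
are many more examples: division algebras over this field, Malcev--Neumann series
over nilpotent groups, and the skew-field
$$P=k((x_1))\dots((x_r))((\partial_1^{-1}))\dots((\partial_r^{-1})),\qquad n=2r,$$
of formal pseudo-differential operators.

Parshin \cite{P} introduced $P$, constructed a residue on it and showed that $P$
is dual to itself. He asked for a classification of local skew-fields of equal
characteristic which would include both $P$ and the division algebras. Zheglov
\cite{Z1}, \cite{Z2} found one for $n=2$ in characteristic zero, assuming that
$K_1$ is commutative and lifts to $K$ and that $K_0$ is central. The algebras of
finite dimension over the center are described by valuation theory \cite{TW}. We
know of no general result for $n\ge3$. In these dimensions even the group of
values need not be commutative.

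Here we solve the problem for all $n$ in characteristic zero, under two standing
assumptions: $D$ has finite dimension over a central subfield $k$, and series can
be multiplied term by term (Definition 1). All the examples above satisfy them.
Remark 1 explains why a condition of the second kind is needed. Positive
characteristic is not treated.

The answer is as follows. The leading terms of elements of $K$ form a ring $A$
graded by a nilpotent group $\Gamma$. It is given by finitely many constants. Let
$\n$ be the $n$-dimensional Lie algebra of $\Gamma$, and let $F$ be the
completion of the center of $A$. This is a commutative field of iterated Laurent
series, whose valuation ring has a maximal ideal $\m_F$. {\it The skew-fields $K$
with a given ring $A$ correspond bijectively to the Poisson brackets
$$\{x,y\}=[x,y]+\phi(x,y),\qquad x,y\in\n,\quad\phi(x,y)\in\m_F,$$
taken up to a change of variables} (Theorem \ref{main}). We draw two
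consequences. Every $K$ has a residue and is dual to itself, so this property of
$P$ is a general law (Theorem \ref{residue}). For $n\le3$ there is a complete
list of normal forms (Theorem \ref{list}).

The proof has two parts. In \S\S1 and 2 we find in $K$ an analogue of a Cartan
subalgebra, unique up to conjugacy, and use it to bring the multiplication to a
standard shape. The model for this argument is the theory of Carter subgroups
\cite{Ca}. In \S3 we classify the multiplications of that shape. For this we
derive from Kontsevich's formality theorem \cite{K} a version for nilpotent
groups. The residue is constructed in \S4 with the help of a theorem of Shoikhet
\cite{Sh}, and \S5 contains the normal forms.

\section{Skew-field $K$ and graded ring $A$}

From now on $k$ is a field of characteristic zero, $K$ is a $k$-algebra, the
valuations are trivial on $k$, and $\dim_kD<\infty$.

Any isomorphism $\sigma$ of local skew-fields respects the discrete valuations
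$w$. Indeed, if $w(f)>0$, then $1+f$ has roots of all orders, so
$w(\sigma f)\ge0$. Taking $f=a^jt$ with $w(a)\ge0$, $w(t)>0$ and $j\to\infty$,
we get $w(\sigma a)\ge0$. By induction $\sigma$ respects the whole chain. In
particular, the composite valuation ring $\cO\subset K$ is stable under
conjugation. Let $\m$ be its maximal ideal. We obtain a valuation
$v:K^*\to\Gamma=K^*/\cO^*$ with values in an ordered group, and a series of
convex normal subgroups $\Gamma_0\subset\dots\subset\Gamma_n=\Gamma$ with
$\Gamma_0$ trivial and $\Gamma_m/\Gamma_{m-1}=\Z$. Choose $\gamma_m$ representing
the positive generator of this quotient.

Conjugation preserves the order, so the series is central and $\Gamma$ is
nilpotent. We identify $\Gamma$ with its image in the Malcev Lie algebra
$\n_\Q$ and put $\n=\n_\Q\otimes k$. Thus the neutral element is $0$, the product
$gh$ is given by the Campbell--Hausdorff formula, and $sg=s+g$ for central $s$.

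Put $A=\gr K=\bigoplus_{g\in\Gamma}A_g$. Then $A_0=D$, all $A_g$ are nonzero,
and nonzero homogeneous elements are invertible. Any algebra with these
properties, for $\Gamma$ and $D$ as above, will be called a {\it graded
skew-field of rank $n$}. Its isomorphisms are allowed to act on the degrees by
isomorphisms of ordered groups. Finite conjugacy classes in an ordered group are
points, so the center $Z$ of $A$ is graded by a central subgroup
$\Delta\subset\Gamma$. To simplify the notation we suppose that $Z_0=k$;
otherwise all scalar coefficients below are to be taken in the finite extension
$Z_0$ of $k$. Since $\Delta$ is free abelian,
$$Z=\bigoplus_{s\in\Delta}kz^s,\qquad z^sz^{s'}=z^{s+s'}.$$

For a vector space $V$ graded by a totally ordered set, let $\widehat V$ be the
space of series $\sum f_g$, $f_g\in V_g$, with well-ordered support. Let $v(f)$
be the least element of the support. A family of series is {\it summable} if the
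union of the supports is well ordered and each degree occurs in only finitely
many of them. A linear map is {\it continuous} if it preserves summable families
and their sums. Note that the summable families indexed by a set $I$ form the
space $\widehat{V^{(I)}}$, where $V^{(I)}$ is the direct sum of copies of $V$.

We shall often use Neumann's lemma \cite{Ne}. In an ordered group, the product of
two well-ordered sets is well ordered, and so is the monoid generated by a
well-ordered set of positive elements. In both cases every element has only
finitely many factorizations.

Collecting the terms in each coset, we can also regard $\widehat A$ as a space of
series indexed by $\Gamma/\Gamma_m$. Families summable in this sense are called
{\it $m$-summable}. They are summable. For $m=n-1$ this is the usual convergence
for the discrete valuation.

\smallskip
{\sc Definition 1.} The skew-field $K$ is {\it continuous} if it is supplied with
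a $k$-linear identification $K=\widehat A$ which preserves leading terms and has
the following property. For $0\le m<n$ and any $m$-summable families $(f_i)$,
$(f'_j)$, the family $(f_if'_j)$ is $m$-summable with sum
$(\sum f_i)(\sum f'_j)$. Below, all local skew-fields and their isomorphisms are
continuous, and isomorphisms are $k$-linear.

\smallskip
{\sc Remark 1.} The field $\Q((x))$ has $2^{2^{\aleph_0}}$ derivations, and each
of them defines a two-dimensional local skew-field of pseudo-differential
operators. The skew-field remembers the derivation up to a factor and a change of
$x$. Hence without continuity there are more isomorphism classes than there are
countable sets of power series to describe them.

\smallskip
{\sc Definition 2.} A {\it twist} is a family of functions
$c_s:\Gamma\times\Gamma\to k$, where $s\in\Delta$, $s>0$, such that
$c_s(g,0)=c_s(0,g)=0$, the set $\{s:c_s\ne0\}$ is well ordered, and the product
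\begin{equation}\label{twist}
a*b=ab+\sum_{s>0}c_s(g,h)\,z^sab,\qquad a\in A_g,\ b\in A_h,
\end{equation}
on $\widehat A$ is associative. We denote the resulting ring by $K(A,c)$. A {\it
gauge transformation} is a continuous operator with
$a\mapsto a+\sum_{s>0}f_s(g)z^sa$ for $a\in A_g$, where $f_s:\Gamma\to k$,
$f_s(0)=0$, and $\{s:f_s\ne0\}$ is well ordered.

\smallskip
Associativity is a condition on $c$ alone; it is the same for $A$ and for the
group algebra $k[\Gamma]$. By Neumann's lemma $K(A,c)$ is a continuous local
skew-field with graded ring $A$, and the gauge transformations form a group which
acts on twists. For $c=0$ we get the Malcev--Neumann series. The Leibniz rule
presents $P$ in the form (\ref{twist}), with $A$ a commutative ring of Laurent
polynomials. A central division algebra over $C=k((t_1))\dots((t_n))$ is also
continuous: lift a homogeneous basis of $A$ over $\gr C$ to a basis over $C$.

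The next lemma is a form of a known fact about generalized series, see \cite{H},
\cite{BK}. We need it with coefficient spaces of infinite dimension.

\begin{lem}\label{inverse}
Let $T:\widehat V\to\widehat{V'}$ be continuous, and let $\rho$ be an isomorphism
of the ordered sets of degrees. Suppose that $v(Tf)\ge\rho(v(f))$ and that the
induced maps $V_g\to V'_{\rho(g)}$ are bijective. Then $T$ has a continuous
inverse.
\end{lem}

{\sc Proof.} Composing with the inverse of the graded map, we may assume that
$T=1-\Phi$, where $\Phi$ strictly increases $v$. It is enough to show that
$(\Phi^jf_i)_{i,j}$ is summable whenever $(f_i)$ is. Form a forest. Its roots are
the nonzero homogeneous components of the $f_i$, and the children of a node $e$
are those of $\Phi e$. Call an infinite sequence of distinct nodes {\it bad} if
their degrees do not increase. A set of nodes is summable exactly when it
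contains no bad sequence.

If bad sequences exist, choose one, $e_1,e_2,\dots$, in which each $e_j$ has the
least depth possible after $e_1,\dots,e_{j-1}$. Only finitely many $e_j$ are
roots. Since $\Phi$ is continuous, the set of parents of the others is not
summable. It contains a bad sequence $p_1,p_2,\dots$, where $p_1$ is the parent
of some $e_j$. Then $e_1,\dots,e_{j-1},p_1,p_2,\dots$ is bad, contrary to the
choice of $e_j$.

\begin{cor}\label{words}
Let $\Phi_1,\dots,\Phi_p$ be continuous operators on $\widehat V$, and let
$(f_i)$ be summable.

i) If the $\Phi_l$ strictly increase $v$, then the family $(wf_i)$, where $w$
runs over all words in the $\Phi_l$, is summable.

ii) If the $\Phi_l$ do not decrease $v$, then $(w_if_i)$ is summable for any
choice of words $w_i$.
\end{cor}

{\sc Proof.} Apply the lemma to $1-\Psi$ on a space of summable families. In i)
the indices are the pairs $(i,w)$, and $\Psi$ sends an entry $f$ at $(i,w)$ to
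the entries $\Phi_lf$ at $(i,\Phi_lw)$. In ii) we keep only the pairs in which
$w$ is a final segment of $w_i$; then the graded part of $\Psi$ is locally
nilpotent. In both cases $(1-\Psi)^{-1}$, applied to $(f_i)$ placed at the empty
word, contains the required family.

\begin{lem}\label{monomials}
Let $t_1,\dots,t_n\in K$ and $v(t_i)=\gamma_i$. Then the monomials
$t_1^{i_1}\cdots t_n^{i_n}$ with values in a given well-ordered set form a
summable family.
\end{lem}

{\sc Proof.} Otherwise there is a sequence of distinct such monomials without an
infinite summable subsequence. Passing to a subsequence, we may assume that the
values increase. We may then assume that for some $m$ the exponents of
$t_{m+2},\dots,t_n$ are constant, while those of $t_{m+1}$ are positive and
strictly increasing. Regard $K$ as a space of series indexed by
$\Gamma/\Gamma_m$. Left multiplication by $t_{m+1}$ strictly increases the
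values, and left multiplications by $t_1^{\pm1},\dots,t_m^{\pm1}$ preserve them.
By the two parts of Corollary \ref{words} our sequence is $m$-summable, a
contradiction.

\section{The conjugacy theorem}

A subspace $M\subset K$ is called {\it closed} if it is the image of a continuous
map $\widehat{\gr M}\to K$ preserving leading terms. If $R$ is a graded
complement to $\gr M$ in $A$, Lemma \ref{inverse} gives $K=M\oplus\widehat R$
with continuous projections. Hence $M$ is stable under infinite sums, it can be
identified with $\widehat{\gr M}$, and
\begin{equation}\label{equal}
M\subset M',\quad M\text{ closed},\quad\gr M=\gr M'\quad\Longrightarrow\quad M=M'.
\end{equation}

Let $B$ be the centralizer of $D$ in $A$. Conjugation by homogeneous elements
defines an action of $\Gamma$ on $B$, and $B^\Gamma=Z$. An element of $\Gamma$
which commutes with $g$ acts semisimply on $B_g$. Indeed, $B_g$ has dimension at
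most one over the center of $D$, so some power of the operator is multiplication
by an element of this field.

\begin{lem}\label{lift}
The map $\cO\to D$ has a section which is a homomorphism of $k$-algebras, unique
up to conjugation by $1+\m$. The centralizer of its image is closed and has
graded ring $B$. The normalizer of its image maps onto $\Gamma$.
\end{lem}

{\sc Proof.} For a linear section $\sigma$ let $\epsilon$ be the least value of
$\sigma(a)\sigma(b)-\sigma(ab)$. Let $\mathcal B(\sigma)$ be the set of sections
congruent to $\sigma$ modulo elements of value $\ge\epsilon$. If
$\sigma'\in\mathcal B(\sigma)$, then
$\mathcal B(\sigma')\subset\mathcal B(\sigma)$. If $\sigma$ is not
multiplicative, the inclusion can be made strict, because $D$ is separable and
the Hochschild group $H^2(D,A_\epsilon)$ vanishes. A chain of these sets has a
common point, since $K=\widehat A$. Zorn's lemma now gives a multiplicative
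section.

Let $\sum e_i\otimes e^i$ be a separability idempotent of $D$. Two multiplicative
sections are conjugate by $\sum\sigma'(e_i)\sigma(e^i)\in1+\m$. Identify $D$ with
its image. The continuous projector $f\mapsto\sum e_ife^i$ and (\ref{equal}) give
the claim about the centralizer. If the leading term of $f$ induces the
automorphism $\theta$ of $D$, then $\sum\theta(e_i)fe^i$ has the same leading
term and normalizes $D$.

\smallskip
We fix such an embedding $D\subset K$. The following lemma replaces the Fitting
decomposition.

\begin{lem}\label{fitting}
Let $T$ be a continuous operator on a closed subspace $M$, and put $V=\gr M$.
Suppose that $v(Tf)=\sigma(v(f))$ for an order-preserving bijection $\sigma$ of
$\Gamma$. Suppose also that $\gr T$ is bijective, and is semisimple on $V_g$
whenever $\sigma(g)=g$. Then
$$M^T=\{f\in M:\text{ the family }((T-1)^jf)_{j\ge0}\text{ is summable}\}$$
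is closed, and $\gr M^T$ is the space $N$ of vectors fixed by $\gr T$. Every
closed $T$-stable subspace $M'\subset M$ with $\gr M'\subset N$ lies in $M^T$.
\end{lem}

{\sc Proof.} The space $N$ is graded, and $N_g=0$ if $\sigma(g)\ne g$. Choose a
graded projection $p:V\to N$ commuting with $\gr T$. Identify $M$ with
$\widehat V$ and consider
$$\Theta:\widehat{V^{(\mathbf N)}}\to\widehat N\oplus\widehat{V^{(\mathbf N)}},
\qquad(f_j)\mapsto\bigl(pf_0,\ ((T-1)f_j-f_{j+1})_j\bigr).$$
We check the hypothesis of Lemma \ref{inverse} with $\rho(g)=\min(g,\sigma(g))$.
Let $(e_j)$ be a finite sequence in $V_g$. The induced map sends it to
$(\gr T\,e_j)$ if $\sigma(g)<g$, and to $(-e_j-e_{j+1})$ if $\sigma(g)>g$. If
$\sigma(g)=g$, the image is $(e_0,(-e_{j+1}))$ on $N_g$, and
$((\gr T-1)e_j-e_{j+1})$ on the kernel of $p$. The shift of finite sequences is
locally nilpotent, so all these maps are bijective.

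The initial member of the sequence $\Theta^{-1}(e,0)$ now gives a continuous map
of $\widehat N$ onto $M^T$ which preserves leading terms. On $M'$ the operator
$T-1$ strictly increases $v$, so the last claim follows from Corollary
\ref{words}.

\smallskip
{\sc Definition 3.} A {\it pair} $(L,H)$ consists of a closed skew subfield
$L\supset k$ centralizing $D$, and a subgroup $H\subset K^*$ normalizing $D$ and
$L$, such that
$$H\cap\cO^*=D^*U_L,\qquad\text{where }U_L=L\cap(1+\m).$$
We say that it lies {\it over} $v(H)$. It is {\it full} if $v(H)=\Gamma$ and
$L^*\subset H$. A full pair with $\gr L=Z$ is a {\it Cartan pair}.

\begin{thm}\label{cartan}
Cartan pairs exist, and any two of them are conjugate by an element of $1+\m$
centralizing $D$.
\end{thm}

{\sc Proof.} Let $B^{(m)}$ be the ring of $\Gamma_m$-invariants in $B$. It is
stable under $\Gamma$. By Lemma \ref{lift}, the centralizer and the normalizer of
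$D$ form a full pair with $\gr L=B^{(0)}$, and it contains every pair.

Let $(L,H)$ be a full pair with $\gr L=B^{(m)}$, $m<n$. Put $U=U_L$ and
$\gamma=\gamma_{m+1}$. By a {\it subpair} we mean a pair $(L',H')$ contained in
$(L,H)$ with $\gr L'=B^{(m+1)}$ and $\gamma\in v(H')$. We shall show that full
subpairs exist, that they are conjugate under $U$, and that each Cartan pair
contained in $(L,H)$ lies in one of them. The theorem then follows by induction
on $m$, since by (\ref{equal}) an inclusion of Cartan pairs is an equality.

{\it Step 1: subpairs over the cyclic group $\Sigma_0=\langle\gamma\rangle$.} Let
$x,y\in H$ have the same leading term, of degree $\gamma$. The operator
$T_{x,y}f=xfy^{-1}$ on $L$ satisfies Lemma \ref{fitting}. It defines a closed
subspace $L(x,y)$ with $\gr L(x,y)=B^{(m+1)}$. We have
$T_{x,w}(ff')=T_{x,y}(f)T_{y,w}(f')$. Therefore $(T_{x,w}-1)^j(ff')$ is a linear
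combination of the products $(T_{x,y}-1)^af\cdot(T_{y,w}-1)^bf'$ with
$\max(a,b)\le j\le a+b$. It follows that
$$L(x,y)L(y,w)\subset L(x,w).$$
Thus $L(x)=L(x,x)$ is a closed subring, and the geometric series shows that it is
a skew-field. We obtain a subpair
$$\Pi_x=\bigl(L(x),\ \langle x\rangle D^*U_{L(x)}\bigr).$$
If a subpair $(L',H')$ has $x\in H'$, then $L'=L(x)$ by Lemma \ref{fitting} and
(\ref{equal}). So the $\Pi_x$ are all the subpairs over $\Sigma_0$.

The group $U$ acts on them transitively. Given $\Pi_x$ and $\Pi_y$, multiply $y$
by an element of $D^*$ so that the leading terms of $x$ and $y$ agree. Choose
$u\in L(x,y)$ with leading term $1$. By (\ref{equal}), $uL(y)=L(x,y)=L(x)u$.
Since $xuy^{-1}$ belongs to this space, $uyu^{-1}\in U_{L(x)}x$. Hence
$u\Pi_yu^{-1}=\Pi_x$.

The stabilizer of $\Pi_x$ in $U$ is $U_{L(x)}$. Indeed, if $u$ stabilizes
$\Pi_x$, then $xu^{-1}x^{-1}\in u^{-1}U_{L(x)}$. So $u^{-1}L(x)$ is stable under
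$T_{x,x}$, and it lies in $L(x)$ by Lemma \ref{fitting}.

{\it Step 2: extension.} Let $\Sigma_{i+1}$ be the normalizer of $\Sigma_i$ in
$\Gamma$. As $\Gamma$ is nilpotent, this chain reaches $\Gamma$. Suppose that $U$
is transitive on the subpairs $(L',H')$ over $\Sigma_i$, with stabilizers
$U_{L'}$. The group $H\cap v^{-1}(\Sigma_{i+1})$ acts on these subpairs by
conjugation. Let $H''$ be the stabilizer of $(L',H')$. By our supposition
$v(H'')=\Sigma_{i+1}$ and $H''\cap\cO^*=D^*U_{L'}$. So $(L',H'')$ is a subpair
over $\Sigma_{i+1}$ extending $(L',H')$. The group of any other extension
normalizes $L'$ and $H'$, hence lies in $H''$ and equals it. Restriction is
therefore a $U$-equivariant bijection between the subpairs over $\Sigma_{i+1}$
and over $\Sigma_i$, and our supposition holds for $i+1$.

Thus $\Pi_x$ extends uniquely to a subpair $(L(x),H_i)$ over each $\Sigma_i$, and
the subpairs over $\Gamma$ are conjugate under $U$. They are full. For if
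$l\in L(x)^*$, then $v(l)\in\Sigma_1$ and $lxl^{-1}x^{-1}\in U_{L(x)}$, so $l$
stabilizes $\Pi_x$ and belongs to $H_1$.

{\it Step 3.} Let $(L^\sharp,H^\sharp)\subset(L,H)$ be a Cartan pair, and choose
$x$ in $H^\sharp$. Lemma \ref{fitting} gives $L^\sharp\subset L(x)$. We prove
$H^\sharp\cap v^{-1}(\Sigma_i)\subset H_i$ by induction, the case $i=0$ being
clear. If $h\in H^\sharp$ and $v(h)\in\Sigma_{i+1}$, then $h^{-1}xh\in H_i$. The
subpair $h(L(x),H_i)h^{-1}$ therefore contains $x$, so it equals $(L(x),H_i)$.
This means that $h\in H_{i+1}$, and the theorem is proved.

\smallskip
Fix a Cartan pair $(L,H)$ and elements $t_i\in H$ with $v(t_i)=\gamma_i$. For a
nonzero homogeneous $a\in A$ let $\tilde a$ be the element
$d\,t_1^{i_1}\cdots t_n^{i_n}$, $d\in D$, with leading term $a$. By Lemmas
\ref{inverse} and \ref{monomials}, the map $a\mapsto\tilde a$ extends to a
bijection $\widehat A\to K$ which is continuous in both directions. We use it to
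define supports.

An element of $H$ with leading term $z^s$ lies in $L$. So for $a\in A_g$ the
elements $\widetilde{z^sa}\,\tilde a^{-1}$ lie in $L$. They depend only on $s$
and $g$, because $D$ centralizes $L$. By (\ref{equal}), series in these elements
fill up $L$. Hence for $u\in U_L$
\begin{equation}\label{expand}
u\tilde a=\tilde a+\sum_{s>0}f_s(u,g)\,\widetilde{z^sa},\qquad f_s(u,g)\in k.
\end{equation}
We need a bound on the supports which does not depend on $u$ and $g$.

\begin{lem}\label{uniform}
Let $G\subset H$ be generated by $D^*$, the $t_i$ and finitely many elements of
$U_L$. Put $U_0=G\cap U_L$. There is a well-ordered set $S\subset\Delta$ such
that $f_s(u,g)=0$ for all $s\notin S$, $u\in U_0$ and $g\in\Gamma$.
\end{lem}

{\sc Proof.} The finitely generated group $G/D^*$ maps onto the finitely
presented group $\Gamma$ with kernel $U_0$. So $U_0$ is generated by the
conjugates of finitely many elements $r_j$ by words in the $t_i^{\pm1}$. Apply
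Corollary \ref{words}, i) to the element $1\in L$, the operators
$\mathrm{Ad}(t_i^{\pm1})-1$ on $L$, and the multiplications by $r_j^{\pm1}-1$. We
see that the linear span $R$ of $U_0$ lies in the span of one summable family
$(y_\alpha)$.

Let $S$ be the monoid generated by the supports of the $r_j^{\pm1}$. It is well
ordered. For homogeneous $a$ the family $(y_\alpha\widetilde{z^sa})$, $s\in S$,
is summable. Hence all series $\sum_{s\in S}b_s\widetilde{z^sa}$ with $b_s\in R$
converge, and a given degree occurs in the supports of elements of
$R\,\widetilde{z^sa}$ for only finitely many $s\in S$.

Let $J$ be the set of sums $\sum b_s\widetilde{z^s}$ over $s\in S$, $s>0$, with
$b_s\in R$. Two elements of $G$ with the same leading term differ by a factor
from $U_0$. So $J$ is stable under multiplication and under conjugation by the
$t_i^{\pm1}$. As $r_j^{\pm1}\in1+J$, we get $U_0\subset1+J$. Thus, for all
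$u\in U_0$ and all homogeneous $a$,
\begin{equation}\label{recursion}
u\tilde a=\tilde a+\sum_{s\in S,\ s>0}b_s\,\widetilde{z^sa},\qquad b_s\in R.
\end{equation}
Now let $a\in A_g$, and let $h$ be in the support of $u\tilde a$. Take the
largest $s\in S$ for which $h$ is in the support of some $u'\widetilde{z^sa}$
with $u'\in U_0$. Formula (\ref{recursion}) for this element shows that $h=sg$.
This proves the lemma.

\begin{thm}\label{twists}
i) Every local skew-field $K$ is isomorphic to some $K(A,c)$, by an isomorphism
which induces the identity of $A=\gr K$.

ii) There is an isomorphism $K(A,c')\to K(A,c)$ inducing the identity of $A$ if
and only if $c$ and $c'$ are related by a gauge transformation.
\end{thm}

{\sc Proof.} i) For $a\in A_g$ and $b\in A_h$ we have
$\tilde a\tilde b=u\,\widetilde{ab}$ with $u\in U_0$. The element $u$ depends
only on $g$ and $h$, and it is $1$ if $g=0$ or $h=0$. By Lemma \ref{uniform} the
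functions $c_s(g,h)=f_s(u,gh)$ form a twist.

ii) A gauge transformation is such an isomorphism. Conversely, let an isomorphism
$\theta$ be given. In both skew-fields $A_0$ is a subalgebra, and $\widehat Z$
together with the nonzero elements of the spaces $\widehat Za$, for homogeneous
$a$, is a Cartan pair. By Lemma \ref{lift} and Theorem \ref{cartan} we may assume
that $\theta$ is the identity on $A_0$ and takes one pair to the other.

Use the same homogeneous elements $t_i\in A$ on both sides. On each side the map
$a\mapsto\tilde a$ is then a gauge transformation, by (\ref{twist}). We have
$\theta(t_i)=r_it_i$ with $r_i\in U_L$. Include the $r_i$ among the generators of
$G$. Then $\theta(\tilde a)=u\tilde a$, where $u\in U_0$ depends only on the
degree of $a$ and is $1$ in degree $0$. By Lemma \ref{uniform}, $\theta$ is a
product of three gauge transformations.

\section{Poisson structures and the classification}

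Let $F=\widehat Z$ with its commutative multiplication, and let $\m_F$ consist of
the series of positive value. We regard $x\in\n$ as a linear function on $\n^*$,
and $z^s$ as the function $e^s$. Let $\pi$ be the linear Poisson structure on
$\n^*$.

\smallskip
{\sc Definition 4.} A {\it bracket} for $A$ is a skew bilinear map
$\phi:\n\times\n\to\m_F$ such that $\pi+\phi$ is a Poisson structure. Explicitly,
let $X_x=\{x,\cdot\}$ be the continuous derivation of $F$ with
$X_x(z^s)=\phi(x,s)z^s$. The condition is
$$\phi(x,[y,w])+X_x\phi(y,w)+\text{cyclic permutations}=0.$$
Two brackets are {\it equivalent} if the structures $\pi+\phi$ are related by a
change of variables
$$x\mapsto x+f(x),\qquad z^s\mapsto z^s\exp f(s),$$
where $f:\n\to\m_F$ is linear. These changes are the exponentials of the vector
fields in $\m_F\otimes\n^*$.

\smallskip
We shall work with differential graded Lie algebras
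$\mathfrak l=\bigoplus_{s\in\Delta}\mathfrak l_s$ which have an additional
grading by {\it weights} $s$. Let $MC(\mathfrak l)$ be the set of series
$\alpha=\sum_{s>0}\alpha_s$ of degree $1$, with well-ordered support, such that
$d\alpha+\frac12[\alpha,\alpha]=0$, modulo the gauge action of the series of
degree $0$ of the same kind. We use the following principle.

\smallskip
(GM) {\it An $L_\infty$-quasi-isomorphism which preserves weights induces a
bijection of the sets $MC$.}

\smallskip
To see this, restrict the weights to a well-ordered monoid $S\subset\Delta$, and
filter by the sets of sums of at least $j$ nonzero elements of $S$. By Neumann's
lemma this filtration is complete and separated, so the Goldman--Millson theorem
in the form \cite[Theorem 1.1]{DR} applies. Then pass to the union over $S$.

Let $\g_s=e^s\Lambda\n^*$. These are polyvector fields on $\n^*$, with the
Schouten bracket and the differential $d=[\pi,\cdot]$. Since $s$ is central, $d$
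is the Chevalley--Eilenberg differential. Let $\h_s$ consist of the Hochschild
cochains of $k[\Gamma]=\bigoplus ke^g$ of the form
\begin{equation}\label{cochain}
(e^{g_1},\dots,e^{g_m})\mapsto c(g_1,\dots,g_m)\,e^{s+g_1\cdots g_m},
\end{equation}
where $c$ vanishes if some $g_i=0$. They are closed under the Gerstenhaber
bracket. By the definitions, $MC(\g)$ is the set of classes of brackets, and
$MC(\h)$ is the set of gauge classes of twists.

Let $\h^{pol}\subset\h$ be the subalgebra in which $c$ is a polynomial on $\n^m$.
This inclusion is a quasi-isomorphism. In each weight this is the classical
theorem that a finitely generated torsion-free nilpotent group and its unipotent
hull have the same cohomology in characteristic zero (\cite{No}, \cite{Ho}).
Below, {\it equivariant} refers to the automorphisms of $\Gamma$ preserving
$\Delta$.

We recall the shape of Kontsevich's $L_\infty$-morphism $\cU$ from polyvector
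fields on a real vector space to polydifferential operators \cite{K}. The
function $\cU_r(\alpha_1,\dots,\alpha_r)(f_1,\dots,f_m)$ is a sum over oriented
graphs. The $\alpha_i$ are placed at $r$ points of the upper half-plane, and the
$f_j$ at real points $q_1<\dots<q_m$. An edge contracts an index of its source
with a derivative of its target. The coefficient of a graph is the integral, over
the configuration space, of the product of the angle forms of its edges. The
morphism commutes with linear changes of coordinates, and its values vanish if
some $f_j$ is constant. We normalize it so that the product attached to
$\hbar\pi$ is $ff'+\frac\hbar2\{f,f'\}+\dots$. The maps
$$\cU^\pi_r(\alpha_1,\dots,\alpha_r)=\sum_{j\ge0}\frac{\hbar^j}{j!}\,
\cU_{r+j}(\alpha_1,\dots,\alpha_r,\pi,\dots,\pi)$$
form an $L_\infty$-morphism from polyvector fields, with the differential
$\hbar d$, to the Hochschild complex of this product. For nilpotent $\n$ one has
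$e^x*e^y=e^{xy}$, where $xy$ is the Campbell--Hausdorff product for the bracket
$\hbar[\,,]$ (Kathotia \cite{Ka}). We extend this formula to all the
$\cU^\pi_r$.

\begin{prop}\label{real}
Let $k=\R$. At $\hbar=1$ the maps $\cU^\pi_r$ define an equivariant
$L_\infty$-morphism $\g\to\h^{pol}$ preserving weights. Its linear term takes
$e^s\psi$, $\psi\in\Lambda^m\n^*$, to the cochain with
$c=\pm\frac1{m!}\psi+(\text{terms of degree}>m)$.
\end{prop}

{\sc Proof.} Let $\alpha_i\in\g_{s_i}$, $s=\sum s_i$ and $f_j=e^{x_j}$ with
$x_j\in\n$. Consider a graph with a nonzero contribution. No edge goes from a
vertex carrying $\pi$ to a vertex carrying $\alpha_i$, because $s_i$ is central.
A $\pi$-vertex receives at most one edge, because $\pi$ is linear. An oriented
cycle of $\pi$-vertices would give the trace of a product of operators
$\mathrm{ad}\,y$, which is zero. So the $\pi$-vertices form binary rooted trees
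with leaves on the real line. Each tree gives a Lie monomial in the $x_j$, so its
size is bounded. Call a tree {\it free} if its root receives no edge. Removing
the free trees, we obtain the {\it core} of the graph. There are finitely many
cores $C$. Each gives $e^{s+\sum x_j}$ times a polynomial $p_C(x,\hbar)$ which is
constant as a function on $\n^*$.

A free tree with $j$ vertices has $2j$ edges, and no other edge touches its
vertices. We can integrate over these vertices first, and the result is a
function of $q=(q_1,\dots,q_m)$. Distinct free trees contribute independent
factors, so the sum over them is an exponential:
\begin{equation}\label{cores}
\cU^\pi_r(\alpha_1,\dots,\alpha_r)(e^{x_1},\dots,e^{x_m})
=\sum_Cp_C(x,\hbar)\int\omega_C\;e^{s+Y_q(x)}.
\end{equation}
Here $\omega_C$ is the form of the core, and
$Y_q(x)=x_1+\dots+x_m+O(\hbar)$ is a Lie polynomial whose coefficients are the
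integrals of the free trees. It depends neither on $C$ nor on the $\alpha_i$.

We claim that $Y_q(x)=x_1\cdots x_m$ for almost all $q$. For $m\le1$ there are no
trees, and for $m=2$ this is Kathotia's formula. Let $m\ge3$, and assume the
claim for $m-1$ and all nilpotent algebras. For abelian $\n$ there is nothing to
prove. Otherwise, after adding an abelian summand to $\n$, we can find
$\psi\in\Lambda^{m-1}\n^*$ with $d\psi\ne0$. The cochain
$\hbar\,\cU_1^\pi(d\psi)$ is the Hochschild coboundary of $\cU_1^\pi(\psi)$. By
the induction hypothesis, its value on $e^{x_1},\dots,e^{x_m}$ is a constant
multiple of the function $e^{x_1\cdots x_m}$. Put
$\epsilon_q=Y_q(x)-x_1\cdots x_m$. By (\ref{cores}),
$$\sum_Cp_C(x,\hbar)\int\omega_C\,\exp\langle\epsilon_q,\xi\rangle$$
does not depend on $\xi\in\n^*$.

Suppose that $\epsilon_q=\hbar^j\eta_q+O(\hbar^{j+1})$ for almost all $q$, where
$j\ge1$. Take the part of the last expression which is quadratic in $\xi$ and of
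order $2j$ in $\hbar$. Only the core $C_0$ without $\pi$-vertices contributes,
and we get
$$d\psi(x_1,\dots,x_m)\int\omega_{C_0}\,\langle\eta_q(x),\xi\rangle^2=0.$$
The graph $C_0$ consists of one point joined to $q_1,\dots,q_m$. Its $m$ angles
are coordinates on the configuration space, so $\omega_{C_0}$ is a volume form.
The integrand is the square of a real function, and $d\psi(x)\ne0$ for a dense
set of $x$. Hence $\eta_q=0$ for almost all $q$. Induction on $j$ proves the
claim.

Thus (\ref{cores}) has the form (\ref{cochain}), with $c$ polynomial in $x$ and
$\hbar$. The $L_\infty$-relations become polynomial identities, and we may put
$\hbar=1$. For $r=1$ the core $C_0$ gives $\pm\psi/m!$, and every other core
gives a polynomial of higher degree.

\begin{prop}\label{rational}
The morphism of Proposition \ref{real} is a quasi-isomorphism. An equivariant
$L_\infty$-quasi-isomorphism $\g\to\h^{pol}$ preserving weights exists also over
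$\Q$.
\end{prop}

{\sc Proof.} In each weight, write the differential of $\h^{pol}$ as
$\delta_0+\delta'$, where $\delta_0$ belongs to the additive group law of $\n$.
The cohomology of $\delta_0$ is $\Lambda\n^*$. The projection $p$ onto it is the
alternation of the multilinear part; we choose its signs so that
$p\,\cU_1^\pi=1$. Complete $p$ to a rational $GL(\n)$-equivariant contraction
with homotopy $\kappa$.

The operator $\delta'$ raises the degree of a polynomial. It does not raise the
weighted degree defined by the lower central series, which bounds the usual
degree from above. The operator $\kappa$ raises neither, and preserves the usual
degree. So $\delta'\kappa$ is locally nilpotent, and the perturbation lemma gives
an equivariant contraction of $\h^{pol}_s$ onto $\Lambda\n^*$. Its projection is
still $p$, because $p\delta'\kappa=0$ by degrees. Since $p\,\cU_1^\pi=1$, the
differential induced on $\Lambda\n^*$ is $d$, and $\cU_1^\pi$ is a
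quasi-isomorphism.

Homotopy transfer \cite{Be} now gives a second $L_\infty$-structure $\g'$ on the
complex $\g$, with quasi-isomorphisms $\g'\to\h^{pol}\to\g'$. All of these are
rational, equivariant and preserve weights. Over $\R$, composition with
$\cU^\pi$ gives an isomorphism $\g\to\g'$ with linear term $1$.

It remains to use the standard descent argument, as for rational associators in
\cite{Dr}. Consider the automorphisms of the symmetric coalgebra on $\g[1]$ which
preserve weights and have linear term $1$. The spaces $\g_s$ have finite
dimension. The component of a product at weights $s_1,\dots,s_r$ involves only
finitely many components of the factors. So these automorphisms form the limit of
a sequence of unipotent groups over $\Q$. The equivariant isomorphisms
$\g\to\g'$ among them are defined by rational equations, and there is a real one.
They form a torsor under a closed subgroup. In characteristic zero, torsors under
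unipotent groups have rational points, and surjections of such torsors are
surjective on rational points. Hence our torsor has a rational point.

\smallskip
Choose such a morphism for each isomorphism class of pairs $(\Gamma,\Delta)$. It
takes a bracket $\phi$ to a twist $c$, and we put $K(A,\phi)=K(A,c)$. If
$k\supset\R$, we may use $\cU^\pi$ itself. The twist is then read off from
Kontsevich's product for the Poisson structure $\pi+\phi$:
$$e^g*e^h=e^{gh}+\sum_{s>0}c_s(g,h)\,e^{s+gh}.$$

\begin{thm}\label{main}
Let $k$ be any field of characteristic zero.

i) For every graded skew-field $A$ of rank $n$ and every bracket $\phi$, the ring
$K(A,\phi)$ is a continuous $n$-dimensional local skew-field with graded ring
$A$.

ii) Every continuous $n$-dimensional local skew-field with $\dim_kD<\infty$ is
isomorphic to some $K(A,\phi)$.

iii) $K(A,\phi)$ and $K(A',\phi')$ are isomorphic if and only if some isomorphism
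$A\to A'$ takes $\phi$ to a bracket equivalent to $\phi'$.
\end{thm}

{\sc Proof.} By Proposition \ref{rational} and (GM), the map $\phi\mapsto c$ is a
bijection between classes of brackets and gauge classes of twists. An isomorphism
of graded skew-fields acts on both through an isomorphism of the pairs
$(\Gamma,\Delta)$ and a rescaling $z^s\mapsto\chi(s)z^s$ by a character $\chi$.
The bijection commutes with the first by equivariance, and with the second
because it preserves weights. Now apply Theorem \ref{twists}.

\begin{cor}
i) If the center of $A$ is $k$, then $K$ is the Malcev--Neumann skew-field
$K(A,0)$.

ii) $K(A,\phi)$ has finite dimension over its center if and only if $\Delta$ has
finite index in $\Gamma$ and $\phi=0$.
\end{cor}

{\sc Proof.} i) Here $\m_F=0$.

ii) The conditions are clearly sufficient. Conversely, the center lies in all the
skew subfields $L(x)$ of \S2, hence in $\widehat Z$. Its values form a subgroup
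of finite index in $\Gamma$. So $\Delta$ has finite index and $\Gamma$ is
abelian. If $z^s\phi_s$ is the first term of $\phi$, then
$c_s(g,h)-c_s(h,g)=\phi_s(g,h)$. Comparing $f*a$ with $a*f$ for central $f$ and
homogeneous $a$, we get $\phi_s(v(f),\cdot)=0$. These values span $\n$, so
$\phi_s=0$, a contradiction.

\smallskip
Part ii) recovers the known description of the division algebras over
$k((t_1))\dots((t_n))$ by graded algebras \cite{TW}. They are the case $\phi=0$
of the theorem.

\section{The residue and duality}

Let $\mathfrak a$ be a finite-dimensional vector space containing
$k\Delta=\Delta\otimes k$. A {\it vector field} is an element of
$F\otimes\mathfrak a^*$. Here the fields $\xi\in\mathfrak a^*$ commute and act by
$\xi(z^s)=\xi(s)z^s$. A {\it form} is an element of $F\otimes\Lambda\mathfrak a$,
with $d(z^s)=z^ss$ and $d\mathfrak a=0$. The usual Cartan formulas hold, and an
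exact form has zero constant term. A {\it foliation} is an $F$-space of vector
fields closed under the commutator. A change of variables is an element of
$\exp(\m_F\otimes\mathfrak a^*)$. We start with a version of the
Poincar\'e--Dulac theorem.

\begin{lem}\label{dulac}
After a change of variables, any foliation has a basis of commuting fields
$X_i\in\xi_i+\m_F\otimes\mathfrak a^*$, where the $\xi_i\in\mathfrak a^*$ are
linearly independent and annihilate every weight occurring in any of the $X_j$.
\end{lem}

{\sc Proof.} Write a basis of the foliation as a matrix over $F$, choose a
maximal minor of least value, and turn the corresponding block into the unit
matrix. The new basis $X_1,\dots,X_r$ has coefficients of value $\ge0$ and
independent constant terms $\xi_i$. Its commutators lie in the foliation and have
zero entries in the chosen block, so they vanish.

This says that $\sum\varepsilon_i(X_i-\xi_i)$ solves the Maurer--Cartan equation
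in $\Lambda[\varepsilon_1,\dots,\varepsilon_r]\otimes Z\otimes\mathfrak a^*$,
with the differential $\sum\varepsilon_i[\xi_i,\cdot]$. In weight $s$ this
differential is multiplication by $\sum\xi_i(s)\varepsilon_i$. It is acyclic
unless all $\xi_i(s)=0$. Apply (GM) to the inclusion of the part where all
$\xi_i(s)=0$.

\begin{prop}\label{volume}
For every bracket $\phi$ there is $\rho\in F^*$ such that $\rho X_x(f)$ has zero
constant term for all $x\in\n$ and $f\in F$.
\end{prop}

{\sc Proof.} Take $\mathfrak a=k\Delta$, and let $\Omega_0$ be a constant volume
form. It suffices to find a volume form $\Omega=\rho\Omega_0$ preserved by all
the $X_x$, for then $X_x(f)\Omega$ is exact.

Suppose that an $r$-dimensional foliation $\cF$ is the kernel of a nonzero closed
decomposable form $\nu$. For $0\ne w\in\Lambda^r\cF$ define a volume form
$\Omega_w$ by $i_w\Omega_w=\nu$. All fields in $\cF$ preserve $\nu$. So those
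which preserve $w$ preserve $\Omega_w$. In particular, commuting fields which
span such a foliation have a common invariant volume form.

We show by induction on the rank of $\Delta$ that every foliation has such a form
$\nu$. The case $r=0$ is trivial. For $r>0$ take a basis $X_i$ as in Lemma
\ref{dulac}. The weights annihilated by the $\xi_i$ form a subgroup of smaller
rank, and the $X_i$ act on the corresponding subfield $F_1$. By induction and the
previous paragraph, there is $\rho_1\in F_1^*$ with
$X_i\rho_1+\rho_1\operatorname{div}X_i=0$. The divergence
$\operatorname{div}(z^s\xi)=\xi(s)z^s$ is the same for $F_1$ and for $F$. Hence
the $X_i$ preserve $\rho_1\Omega_0$, and
$\nu=i_{X_1}\cdots i_{X_r}(\rho_1\Omega_0)$ is closed.

Now let $\cF$ be spanned by the $X_x$ with $x\in\n$, and $\cF_0$ by those with
$x\in k\Delta$. The Jacobi identity shows that the $X_x$ preserve the Poisson
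bivector $\phi_0$ of $F$, whose image is $\cF_0$, and that
$$[X_x,X_y]\equiv X_{[x,y]}\pmod{\cF_0}.$$
So $\cF$ is a foliation. Choose a basis $y_1,y_2,\dots$ of $\n$ modulo $k\Delta$
such that $[\n,y_i]$ lies in the span of $k\Delta$ and $y_1,\dots,y_{i-1}$.
Multiply the highest nonzero exterior power of $\phi_0$ by those $X_{y_i}$ which
are not in the $F$-span of $\cF_0$ and the preceding ones. The product $w$
generates the top exterior power of $\cF$ and is preserved by all the $X_x$. We
take $\Omega=\Omega_w$.

\smallskip
A linear form on $K$ is continuous if it vanishes on almost all members of any
summable family and commutes with its sum.

\begin{thm}\label{residue}
Let $K$ be a continuous local skew-field as in Theorem \ref{main}.

i) There is a nonzero continuous form $\res:K\to k$ with
$\res(ff')=\res(f'f)$ for all $f,f'\in K$.

ii) The pairing $\langle f,f'\rangle=\res(ff')$ identifies $K$ with the space of
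all continuous forms on $K$.

iii) Any other form as in i) is $f\mapsto\res(yf)$ with $y$ central.
\end{thm}

{\sc Proof.} i) Let $K=K(A,c)$. We first find a nonzero continuous form $\tau$ on
$F$ such that, for the product given by $c$ on series in the $e^g$,
\begin{equation}\label{tau}
\tau(e^g*e^h-e^h*e^g)=0\qquad\text{whenever }gh\in\Delta.
\end{equation}
Such a form, extended by zero outside $\Delta$, vanishes on all commutators. So
its existence is invariant under gauge transformations. We may also enlarge $k$
to a field $k'$, because a solution over $k'$ can be restricted to $F$ and
composed with a suitable linear map $k'\to k$. Thus we may assume that
$k\supset\R$ and that $*$ is Kontsevich's product for $\pi+\phi$.

Shoikhet \cite{Sh} extended $\cU$ to a morphism of $L_\infty$-modules from
Hochschild chains to differential forms. Twisted by a formal Poisson structure,
it gives operators $W_0$ and $W_1$, with values in functions and in $1$-forms,
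such that
$$W_0(f*f'-f'*f)=\partial W_1(f,f'),\qquad\text{where }\partial(f\,dx)=\{f,x\}.$$
They are sums over graphs as in \S3, with the Poisson structure at the vertices.
For $W_1$ there is one more edge, whose source is the index of the $1$-form. The
term of $W_0$ without Poisson vertices is the identity.

Apply this to $\hbar(\pi+\phi)$ and to $e^g,e^h$ with $gh\in\Delta$. Then
$[g,h]=0$. The analysis in Proposition \ref{real} shows that every graph with a
$\pi$-vertex gives zero, since all Lie monomials of length $\ge2$ in $g,h$
vanish. Only finitely many graphs remain in each weight, and we put $\hbar=1$. We
get $W_1(e^g,e^h)=\sum f_i\,dx_i$, where $f_i\in F$ and the $x_i$ form a basis of
$\n$. In the same way $W_0$ is a continuous operator on $F$ preserving leading
terms, so it is bijective. By Proposition \ref{volume}, the constant term of
$\rho W_0(f)$ is the required form $\tau(f)$.

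Define a continuous map $\operatorname{tr}:\widehat A\to F$ by
$\operatorname{tr}(z^sd)=z^s\operatorname{Tr}_{D/k}(d)$ for $d\in D$, and by zero
in the degrees outside $\Delta$. Here $\operatorname{Tr}_{D/k}$ is the trace of
the regular representation. Let $a\in A_g$ and $b\in A_h$ be nonzero. Since
$\operatorname{Tr}_{D/k}$ is invariant under automorphisms and $ba=a^{-1}(ab)a$,
we have $\operatorname{tr}(ab)=\operatorname{tr}(ba)$. By (\ref{twist}),
$\operatorname{tr}(a*b-b*a)$ is zero if $gh\notin\Delta$, and is a scalar
multiple of $e^g*e^h-e^h*e^g$ otherwise. By (\ref{tau}) and continuity,
$\res=\tau\circ\operatorname{tr}$ has the required property.

ii) A continuous form is the same as a family of forms on the $A_g$ whose support
contains no infinite increasing sequence. So the dual of $K$ is the space of
series $\widehat{A^\vee}$, where $A^\vee_g=(A_{g^{-1}})^*$. The map
$y\mapsto\res(y\,\cdot)$ is continuous. Indeed, if the image of a summable family
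$(y_i)$ were not summable, there would be an infinite sequence of distinct pairs
$(i,g)$, with $g$ non-decreasing and $\res(y_iA_g)\ne0$. But bases of these
spaces $A_g$ form a summable family, and $\res$ vanishes on almost all of their
products with the $y_i$.

Let $g_0$ be the largest degree on which $\res$ is nonzero. Our map induces maps
$A_g\to(A_{g^{-1}g_0})^*$. They are injective because homogeneous elements are
invertible, and bijective by dimension. Now apply Lemma \ref{inverse}.

iii) By ii), the form is $f\mapsto\res(yf)$ for some $y$. Then
$\res((yf-fy)f')=0$ for all $f,f'$, so $y$ is central.

\section{Normal forms in dimensions two and three}

In the following list $a$ and $b$ are positive elements of $\Delta$, the element
$b$ is not divisible in $\Delta$, and $u=z^b$. The $\xi_i\in\n^*$ are linearly
independent. Whenever $b$ occurs, $\xi_1(b)=\xi_2(b)=0$ and $\xi_3(b)=1$.

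\begin{thm}\label{list}
For $n\le3$ every bracket is equivalent to zero or to one of the following.

I. $\Gamma$ is abelian, no nonzero element of $\Delta$ is annihilated by both
$\xi_1$ and $\xi_2$, and
$$\phi=(z^{-a}+\mu)^{-1}\,\xi_1\wedge\xi_2,\qquad\mu\in k.$$

II. $\Gamma=\Z^3$ and
$$\phi=(z^{-a}+p(u))^{-1}\,\xi_1\wedge\xi_2.$$
Here $p=0$ if $a\in\Z b$. Otherwise $p=\mu+\nu u^j$ with $j>0$, or
$p=\nu u^{-j}$ with $0<jb<a$, where $\mu,\nu\in k$.

III. $\Gamma=\Z^3$, $m\ge1$, and
$$\phi=(z^{-a}+p(u))^{-1}\,\xi_1\wedge(\xi_2-u^m\xi_3).$$
Here $p\in k((u))$, $v(p)>-a$, is taken modulo the series $u^{m+1}df/du$ with
$f\in k((u))$, $v(f)\ge-a$. This leaves at most $m+1$ parameters.

IV. $\Gamma$ is not abelian, $\xi_3$ is fixed once and for all, and
$$\phi=p(u)^{-1}\,\xi_1\wedge\xi_3,$$
where $p$ is a monic polynomial in $u^{-1}$ of positive degree.

Apart from the identification made in III, distinct brackets of this list are not
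equivalent to each other or to zero.
\end{thm}

{\sc Proof.} Let $\Gamma$ be abelian and $\phi\ne0$. We use the calculus of \S4
with $\mathfrak a=\n$. The image $\cF$ of $\phi$ is a two-dimensional foliation.
Conversely, every bivector tangent to such a foliation is Poisson. Choose a basis
$X_1,X_2$ of $\cF$ as in Lemma \ref{dulac}, and call the weights annihilated by
$\xi_1,\xi_2$ {\it resonant}.

{\it The foliation.} If $0$ is the only resonant weight, then $X_i=\xi_i$. This
is case I, and it always holds for $n=2$. Otherwise the resonant weights form a
group $\Z b$, and $\cF$ is the kernel of a form $b+\eta(u)$. Here $b=du/u$, and
$\eta(u)$ is a power series without constant term, with coefficients in a
complement to $kb$. Integrability means that $\eta\wedge d\eta/du=0$. So
$\eta(u)=g(u)\eta_0$ with a constant form $\eta_0$.

If $g=0$, we are in case II. Otherwise $\cF$ is the kernel of the closed form
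$g^{-1}du/u+\eta_0$. Let $m$ be the order of $g$. A substitution
$u\mapsto u+O(u^2)$ removes from $g^{-1}du/u$ everything but the leading term and
the residue. After scaling, our form is $u^{-m}b+\eta_1$ with
$\eta_1\in\n\setminus kb$. Its kernel has a basis $X_1=\xi_1$,
$X_2=\xi_2-u^m\xi_3$, as in case III.

For $n=3$ let $\theta$ be the closed form defining $\cF$ in each case. The $X_i$
preserve the decomposition of a series into its resonant and non-resonant parts.
By the leading terms, they have no common kernel on the second part. So the first
integrals of $\cF$ form the field $k$ in cases I and III, and $k((u))$ in case
II. In case III the form $\theta$ is therefore unique up to a scalar. Changes of
variables preserve its leading and constant terms, and they always preserve the
plane spanned by $\xi_1,\xi_2$. Hence distinct foliations of our list are not
equivalent.

A change of variables $\exp V$ preserves $\cF$ if and only if $V$ does, that is,
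if and only if $\theta(V)$ is a first integral. So the stabilizer of $\cF$ is
generated by the flows tangent to $\cF$, together with the flows of
$uk[[u]]\xi_3$ in case II and of $ku^m\xi_3$ in case III. These additional fields
commute with $X_1$ and $X_2$.

{\it The density.} Rescaling $\xi_1$, write $\phi=\rho^{-1}X_1\wedge X_2$ with
$\rho\in z^{-a}+M$, where $M=z^{-a}\m_F$. The flow of $g_1X_1+g_2X_2$, with
$g_i\in\m_F$, moves $\rho$ by the equation
$$\dot\rho=X_1(g_1\rho)+X_2(g_2\rho).$$
So $\rho$ stays in its coset modulo $X_1M+X_2M$. The whole coset is reached, by
Moser's method \cite{Mo}. Namely, for $\rho_t=\rho+t(X_1f_1+X_2f_2)$ with
$f_i\in M$, take $g_i=f_i/\rho_t$. These series have coefficients polynomial in
$t$ and supports in one well-ordered set of positive weights. Hence the field can
be integrated term by term.

By Lemma \ref{inverse}, $X_1M+X_2M$ contains the non-resonant part of $M$: use
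$X_1$ on the weights with $\xi_1(s)\ne0$, and $X_2$ on the other non-resonant
weights. The resonant part of $X_1M+X_2M$ is zero in cases I and II. In case III
it consists of the series $u^{m+1}df/du$ with $v(f)>-a$. This settles case I.

In case II the additional flows act on the resonant part of $\rho$ by all
substitutions $u\mapsto u+O(u^2)$. They reduce a series with a pole to its
leading term, and any other series to $\mu+\nu u^j$. In case III the additional
flow acts trivially on the remaining parameters unless $a\in\Z b$. If
$a\in\Z b$, it adds an arbitrary multiple of $u^mz^{-a}$ to $p$, which replaces
$v(f)>-a$ by $v(f)\ge-a$.

{\it The non-abelian case.} Here $\n$ is the Heisenberg algebra. Either
$\Delta=0$ and $\phi=0$, or $\Delta=\Z b$ and $F=k((u))$. Choose a basis $x,y$ of
$\ker\xi_3$ with $[x,y]=b$. The change $b\mapsto b+\phi(x,y)$ makes
$\phi(x,y)=0$. The Jacobi identity says that the derivations $X_x$ and $X_y$ of
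$k((u))$ commute, so they are linearly dependent over $k$. Thus $\phi=0$ or
$\phi=\rho^{-1}\xi_1\wedge\xi_3$, where $\rho=u^{-m}+\dots$ with $m\ge1$.

A change of variables $f$ preserves the condition $\phi(x,y)=0$ if and only if
$f(b)=X_xf(y)-X_yf(x)$. For $\phi\ne0$ this allows exactly the values
$f(b)\in u^{m+1}k[[u]]$. The change keeps $\xi_1$ and acts on the form
$\rho\,du/u$ by the substitution $u\mapsto u\exp f(b)$. By the one-variable case
of Moser's argument, the orbit of $\rho$ is $\rho+uk[[u]]$. This gives case IV
and completes the proof.

\smallskip
{\sc Remark 2.} By Theorem \ref{main}, the isomorphism classes of local
skew-fields with a given $A$ are the orbits of the automorphism group of $A$ on
this list. For $n=2$ and $D=k$ the ring $A$ is given by one relation
$t_2t_1=qt_1t_2$. If $q$ is not a root of unity, then $\Delta=0$ and $K$ is
unique. Otherwise a nonzero bracket is given by an exponent $a$ and two scalars.
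In this form we recover Zheglov's classification \cite{Z1}.

\smallskip
{\sc Remark 3.} Let $k\supset\R$, and use Kontsevich's morphism. Then $P$
corresponds to the canonical bracket $\{y_i,x_j\}=\delta_{ij}$, where $y_i$ is
the symbol of $\partial_i$. For $r=1$, the relation $[\partial,x]=1$ and case I
give $\{\log y,\log x\}=(xy+\mu)^{-1}$. The reflection of the half-plane shows
that $-\phi$ gives the opposite skew-field. So the anti-automorphism
$x\mapsto x$, $\partial\mapsto-\partial$ forces $\mu=-\mu=0$. For $r>1$, the
graphs for a direct sum of brackets split into components and their coefficients
multiply. The twist is then the product of the twists in one variable, as it is
for $P$.

\smallskip
{\sc Remark 4.} Lists with finitely many parameters stop at $n=3$. Let $\Gamma$
be abelian and $\Delta=\Z b$. Every $\phi\in uk[[u]]\otimes\Lambda^2(\n/kb)^*$ is
a bracket, and equivalence of these brackets reduces to a substitution in $u$.
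For $n=4$ there are three series and only one of them can be normalized. So
arbitrary power series occur as invariants.

\end{document}
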